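\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
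\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Commutators beyond Ahlfors regularity]{Measure independence of oscillatory norms, and Schatten characterisations of commutators beyond Ahlfors regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Commutator, Schatten class, doubling measure, Poincar\'e inequality}
\subjclass[2020]{42B20, 46E36, 47B10, 47B47}

\begin{abstract}
Hyt\"onen [arXiv:2604.22474] described the Schatten norms of commutators $[b,T]$ on $L^2(\mu)$ by function space norms of $b$ over a second measure $\nu$. The two measures were required to be $A_\infty$-equivalent and, at the critical index, $\nu$ had to be Ahlfors regular.

We remove both requirements. The doubling measures $\mu$ and $\nu$ may be mutually singular. If $\nu$ has lower dimension $d>1$ and supports the $(1,d)$-Poincar\'e inequality, then the $S^{d,\infty}$ norm of $[b,T]$ and the asymptotic size of its singular values are both comparable to a Sobolev norm of $b$ with respect to the $d$-dimensional Hausdorff measure. This covers spaces that carry no Ahlfors regular measure, such as the Grushin plane and Riemannian nilpotent groups.

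We also prove two converse results. On a connected space, under Hyt\"onen's standing assumptions on the metric and the kernel, his critical-index formula holds if and only if $\nu$ is Ahlfors regular and supports the Poincar\'e inequality. Moreover, his condition $\eta>1-d/2$ on the H\"older exponent of the kernel is sharp: the formula fails at the endpoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singular values $a_n$ of the commutator
\begin{equation*}
  [b,T]f=bTf-T(bf)
\end{equation*}
of a function $b$ and a singular integral $T$ measure the smoothness of $b$. For the Riesz transforms on $\R^d$ with $d\geq2$, membership in the Schatten class $S^p$ is a Besov condition when $p>d$, and forces $b$ to be constant when $p\leq d$ \cite{JW}. The weak class $S^{d,\infty}$, which is the one needed in quantised calculus, corresponds to $\nabla b\in L^d$ \cite{CST,Frank,LMSZ,RS}.

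Hyt\"onen \cite{Hyt:Sp}, using joint work with Korte \cite{HK:W1p}, carried this picture over to doubling metric measure spaces $(X,\rho,\mu)$. His cut-off at $p=d$ requires lower dimension $d$ and a Poincar\'e inequality, while his description of $S^{d,\infty}$ also requires Ahlfors regularity. Prompted by results on Bessel--Riesz transforms \cite{FLSZ}, he then showed in \cite[Theorem 1.4]{Hyt:Osc} that these hypotheses may be placed on a second measure $\nu$, provided that $\nu$ is $A_\infty$-equivalent to $\mu$. Rough spectral asymptotics \cite{Hyt:As} and matrix weights \cite{HQ} have since been added. The Sobolev characterisations in all these works take place on spaces with an Ahlfors regular measure that is $A_\infty$-equivalent to $\mu$. Our aim is to do without such a measure, and to decide whether the other hypotheses are needed.

We start from the same point as \cite{Hyt:Osc}. In a doubling space there is $\Delta<\infty$ such that
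\begin{equation}\label{eq:Delta}
  \text{every $r$-separated subset of $B(x,R)$ has $\lesssim(R/r)^\Delta$ points},\qquad 0<r\leq R.
\end{equation}
If $T$ has a non-degenerate kernel of H\"older exponent $\eta$, then by \cite{Hyt:Sp}
\begin{equation}\label{eq:S=Osc}
  \Norm{[b,T]}{S^{p,q}(L^2(\mu))}\sim\Norm{b}{\Osc^{p,q}(\mu)},\qquad
  p>p(\eta):=\max\Big\{1,\Big(\frac\eta\Delta+\frac12\Big)^{-1}\Big\}.
\end{equation}
The definitions are given in Section \ref{sec:basic}. Note that always $p(\eta)<2$. Non-degeneracy also implies that, for some $c_0>0$,
\begin{equation}\label{eq:UP}
  \text{for all $x\in X$ and $r>0$ there is $y\in X$ with }c_0r\leq\rho(x,y)\leq r.
\end{equation}
We assume \eqref{eq:UP} throughout.

Our first result says that the oscillatory spaces in \eqref{eq:S=Osc} do not depend on the measure at all. To compare functions across possibly singular measures, we use the precise representative
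\begin{equation*}
  f^\mu(x):=\lim_{r\to0}\fint_{B(x,r)}f\ud\mu,
\end{equation*}
with $f^\mu(x):=0$ where no finite limit exists.

\begin{proposition}\label{prop:inv}
Let $\mu,\nu$ be any two doubling measures on a metric space satisfying \eqref{eq:UP}, and let $p\in(0,\infty)$ and $q\in(0,\infty]$. If $f\in\Osc^{p,q}(\mu)$, then $f^\mu\in L^1_\loc(\nu)$, we have $(f^\mu)^\nu=f^\mu$ everywhere, and
\begin{equation*}
  \Norm{f^\mu}{\Osc^{p,q}(\nu)}\sim\Norm{f}{\Osc^{p,q}(\mu)}.
\end{equation*}
\end{proposition}

For $A_\infty$-equivalent measures, the norm equivalence is \cite[Proposition 1.2]{Hyt:Osc}. Our proof instead adapts the trace arguments of Bourdon--Pajot \cite{BP} and Bonk--Saksman \cite{BS}, who described such spaces on compact Ahlfors regular sets through a hyperbolic filling, an object that does not involve the measure.

Accordingly, we use the following convention. Let $b\in L^1_\loc(\mu)$, and let $Y$ be a space of $\nu$-measurable functions. Then $\Norm{b}{Y}$ means $\Norm{b^\mu}{Y}$ if $b^\mu\in L^1_\loc(\nu)$ and $(b^\mu)^\nu=b$ holds $\mu$-a.e., and it means $\infty$ otherwise. This is the usual norm when $b$ is continuous, or when $\mu$ and $\nu$ have the same null sets. Every norm is infinite outside its space. Proposition \ref{prop:inv}, applied in both directions, now gives
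\begin{equation}\label{eq:inv}
  \Norm{b}{\Osc^{p,q}(\mu)}\sim\Norm{b}{\Osc^{p,q}(\nu)}\qquad\text{for all }b\in L^1_\loc(\mu).
\end{equation}

In place of Ahlfors regularity, we use two conditions on $\nu$ and its upper density $\theta(x):=\limsup_{r\to0}r^{-d}\nu(B(x,r))$:
\begin{align}
  &\sup\{r^{-d}\nu(B(x,r)):x\in B_0,\ 0<r\leq1\}<\infty\quad\text{for each ball }B_0,\label{eq:U}\\
  &\theta(x)R^d\lesssim\nu(B(x,R))\quad\text{for $\nu$-a.e.\ $x$ and all }R>0.\label{eq:L}
\end{align}
Both are immediate if $\nu$ has lower dimension $d$. The Sobolev norm $\dot W^{1,d}(\sigma)$ below is the $L^d(\sigma)$ norm of the length of the gradient (Definition \ref{def:Sob}), and $\Hd$ is the Hausdorff measure.

\begin{theorem}\label{thm:main}
Let $(X,\rho)$ be a metric space, and suppose that
\begin{enumerate}[\rm(i)]
  \item $\mu$ and $\nu$ are doubling measures on $X$;
  \item $T$ is a bounded singular integral operator on $L^2(\mu)$ with a non-degenerate standard kernel of H\"older exponent $\eta\in(0,1]$.
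\end{enumerate}
Then the following hold for all $b\in L^1_\loc(\mu)$.
\begin{enumerate}[\rm(1)]
  \item\label{it:Besov} If $p\in(p(\eta),\infty)$, then $\Norm{[b,T]}{S^p(L^2(\mu))}\sim\Norm{b}{\dot B^p(\nu)}$.
  \item\label{it:cut} Let $d\in(1,\infty)$, and let $\nu$ satisfy \eqref{eq:U} and the $(1,d)$-Poincar\'e inequality. Then
  \begin{equation*}
    \Norm{b}{\dot W^{1,d}(\theta^{-1}\nu)}\lesssim\Norm{b}{\dot W^{1,d}(\Hd)}\lesssim\Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}.
  \end{equation*}
  If the right side is finite and $\liminf_n n^{1/d}a_n([b,T])=0$, then $b$ is constant a.e. In particular, for $p\in(0,d]$, we have $[b,T]\in S^p$ if and only if $b$ is constant a.e.
  \item\label{it:crit} If in addition \eqref{eq:L} holds and $d>p(\eta)$, then
  \begin{equation*}
    \Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}\sim\Norm{b}{\dot W^{1,d}(\Hd)}\sim\Norm{b}{\dot W^{1,d}(\theta^{-1}\nu)}\sim\Norm{b}{\dot M^d(\nu)}.
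  \end{equation*}
  When finite, these quantities are also comparable to $\liminf_n n^{1/d}a_n([b,T])$.
  \item\label{it:A2} All these claims remain true with $L^2(w\ud\mu)$ in place of $L^2(\mu)$, for any $w\in A_2(\mu)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem 1.4 of \cite{Hyt:Osc} assumes that $\Delta=d$ and $\eta>(1-\frac d2)_+$. Then $p(\eta)\leq d$, with strict inequality if $d>1$. For Ahlfors $d$-regular $\nu$, the space $\dot B^p(\nu)$ is the classical $\dot B^{d/p}_{p,p}(\nu)$, and $\dot M^d(\nu)$ is the Haj\l{}asz space $\dot M^{1,d}(\nu)$. Hence Theorem \ref{thm:main} contains that result, as well as the asymptotics for H\"older kernels in \cite{Hyt:As}.

The main gain is in \eqref{it:crit}. Lower dimension $d$ and the $(1,d)$-Poincar\'e inequality, which previously gave only the cut-off, now give the full critical-index characterisation, and no relation between $\mu$ and $\nu$ is needed. For $d\geq2$ there is no restriction on $\eta$ or $\Delta$. Operators as in (ii) exist for every doubling measure on a space with \eqref{eq:UP}; see Lemma \ref{lem:T0}.
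\end{remark}

Under the assumption $\Delta=d$, we can say exactly when the critical-index formula of \cite{Hyt:Osc} is valid.

\begin{theorem}\label{thm:converse}
Let $X,\mu,\nu,T$ be as in Theorem \ref{thm:main}. Suppose that $X$ is connected, that \eqref{eq:Delta} holds with $\Delta=d>1$, and that $\eta>(1-\frac d2)_+$. Then
\begin{equation}\label{eq:formula}
  \Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}\sim\Norm{b}{\dot M^{1,d}(\nu)}\qquad\text{for all }b\in L^1_\loc(\mu)
\end{equation}
if and only if $\nu$ is Ahlfors $d$-regular and supports the $(1,d)$-Poincar\'e inequality.
\end{theorem}

The condition on $\eta$ is void for $d\geq2$. For smaller $d$ it cannot be relaxed, even to a non-strict inequality.

\begin{theorem}\label{thm:eta}
Let $1<d<2$, and let $(X,\rho,\mu)$ be Ahlfors $d$-regular with the $(1,d)$-Poincar\'e inequality. Let $b$ be any non-constant real Lipschitz function of bounded support, so that $b\in\dot M^{1,d}(\mu)$. Then there is a bounded singular integral operator $T$ on $L^2(\mu)$, with a non-degenerate standard kernel of H\"older exponent $\eta=1-\frac d2$, such that $[b,T]\notin S^{d,\infty}$.
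\end{theorem}

Such spaces exist for every $d>1$ \cite{Laakso}. We finally spell out Theorem \ref{thm:main} in two concrete settings. The derivatives are understood in the weak sense.

\begin{corollary}\label{cor:ex}
In each of the following spaces, let $\mu$ be any doubling measure, and let $T$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[\rm(1)]
  \item\label{it:Riem} Let $X$ be a complete, connected, non-compact Riemannian manifold of dimension $d\geq2$, whose volume $\nu$ is doubling and supports the $(1,d)$-Poincar\'e inequality. Then
  \begin{equation*}
    \Norm{\nabla b}{L^d(\nu)}\lesssim\Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}.
  \end{equation*}
  The reverse bound holds for all $b$ if and only if $\nu(B(x,r))\gtrsim r^d$ for all $x$ and $r$.
  \item\label{it:Grushin} Let $X$ be the Grushin plane, that is, $\R^2$ with the control distance of $\partial_1$ and $x_1\partial_2$. Then
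  \begin{equation*}
    \Norm{[b,T]}{S^{2,\infty}(L^2(\mu))}^2\sim\int_{\R^2}\big(\abs{\partial_1b}^2+\abs{x_1\partial_2b}^2\big)\frac{\ud x}{\abs{x_1}}.
  \end{equation*}
\end{enumerate}
\end{corollary}

Already on $\R^d$, part \eqref{it:Riem} shows that the unweighted norm $\Norm{\nabla b}{L^d}$ is the right one for every doubling measure, including singular ones. It also applies to manifolds of non-negative Ricci curvature and to Lie groups of polynomial growth \cite[Section 5.6]{SC}. On a simply connected non-abelian nilpotent group with a left-invariant Riemannian metric, $\nu(B(x,r))\sim r^d+r^D$ with $D>d$, so the two-sided estimate holds. Neither these groups nor the Grushin plane carry an Ahlfors regular measure. Such a measure would be comparable to $\Hd$, which grows too fast in the first case and is not locally finite in the second.

Section \ref{sec:basic} contains the definitions and the results that we quote. Proposition \ref{prop:inv} is proved in Section \ref{sec:inv}. Section \ref{sec:crit} identifies the space $\Osc^{d,\infty}$, and Theorem \ref{thm:main} follows in Section \ref{sec:main}. Sections \ref{sec:converse}, \ref{sec:eta} and \ref{sec:ex} treat Theorem \ref{thm:converse}, Theorem \ref{thm:eta} and Corollary \ref{cor:ex}. Section \ref{sec:final} discusses the scope of the results.

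\section{Basic definitions}\label{sec:basic}

Balls are open, and $L^1_\loc$ means integrable on every ball. We write $\ave{f}_E^\mu:=\fint_Ef\ud\mu$ and $\osc_\mu(f;E):=\inf_c\fint_E\abs{f-c}\ud\mu$. The Hardy--Littlewood maximal operator is $M$. We drop the measure from the notation when it is clear.

\begin{definition}
A Borel measure $\mu$ is doubling if $0<\mu(B(x,2r))\lesssim\mu(B(x,r))<\infty$. It has lower dimension $d$ if $\mu(B(x,r))\lesssim(r/R)^d\mu(B(x,R))$ for $0<r\leq R$, and it is Ahlfors $d$-regular if $\mu(B(x,r))\sim r^d$ for all $r>0$. We put $V_\mu(x,y):=\mu(B(x,\rho(x,y)))$. A weight $w$ is in $A_2(\mu)$ if $\ave{w}_B\ave{w^{-1}}_B$ is bounded over all balls $B$.
\end{definition}

We use three standard facts about a doubling measure $\mu$. By \eqref{eq:UP}, there is $\gamma>0$ with
\begin{equation}\label{eq:RD}
  \mu(B(x,r))\lesssim(r/R)^\gamma\mu(B(x,R)),\qquad 0<r\leq R.
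\end{equation}
By Lebesgue's theorem, $f^\mu=f$ holds $\mu$-a.e. Finally, telescoping gives, for all $x\neq y$,
\begin{align}
  \abs{f^\mu(x)-\ave{f}_{B(x,r)}}&\lesssim\sum_{j\geq0}\osc(f;B(x,2^{-j}r)),\label{eq:T1}\\
  \abs{f^\mu(x)-f^\mu(y)}&\lesssim\sum_{z\in\{x,y\}}\sum_{j\geq0}\osc(f;B(z,2^{1-j}\rho(x,y))).\label{eq:T2}
\end{align}

\begin{definition}
For a Hilbert space operator $A$ and $n\geq0$, let $a_n(A)$ be the distance from $A$ to the operators of rank at most $n$. Then $\Norm{A}{S^{p,q}}:=\Norm{(a_n(A))_n}{\ell^{p,q}}$ and $S^p:=S^{p,p}$. In particular, $\Norm{A}{S^{p,\infty}}=\sup_n(n+1)^{1/p}a_n(A)$.
\end{definition}

\begin{definition}\label{def:CZ}
We call $T$ a singular integral operator with kernel $K$ if $Tf(x)=\int K(x,y)f(y)\ud\mu(y)$ off the support of $f$. The kernel is standard of H\"older exponent $\eta$ if $\abs{K(x,y)}\lesssim V_\mu(x,y)^{-1}$ and
\begin{equation*}
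  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\lesssim\frac1{V_\mu(x,y)}\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta
\end{equation*}
for $\rho(x,x')\ll\rho(x,y)$. It is non-degenerate if for all $x$ and $r>0$ there is $y$ with $\rho(x,y)\sim r$ and $\abs{K(x,y)}+\abs{K(y,x)}\gtrsim V_\mu(x,y)^{-1}$.
\end{definition}

We fix a system $\D$ of dyadic cubes as in \cite{HK:12}. It is the disjoint union of nested Borel partitions $\D_k$ of $X$, $k\in\Z$. A cube $Q\in\D_k$ has side-length $\ell(Q)=\delta^k$, and lies between two balls with centre $z_Q$ and radii comparable to $\delta^k$. Let $B_Q:=B(z_Q,c\ell(Q))$, where $c$ is so large that $B(x,\ell(Q))\subset B_Q$ for all $x\in Q$.

\begin{definition}
Let $\omega_Q(f)=\omega^\mu_Q(f):=\osc_\mu(f;B_Q)$ and $\omega(f):=(\omega_Q(f))_{Q\in\D}$. We put
\begin{equation*}
  \Norm{f}{\Osc^{p,q}(\mu)}:=\Norm{\omega(f)}{\ell^{p,q}},\qquad N_f(\kappa):=\#\{Q\in\D:\omega_Q(f)>\kappa\}.
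\end{equation*}
\end{definition}

\begin{definition}
Let $\lip f(x)$ and $\Lip f(x)$ be the lower and upper limits, as $t\to0$, of $t^{-1}\sup_{\rho(x,y)\leq t}\abs{f(x)-f(y)}$. The measure $\nu$ supports the $(1,p)$-Poincar\'e inequality if, for some $\lambda\geq1$, all Lipschitz functions $f$ and all balls satisfy
\begin{equation*}
  \osc_\nu(f;B(x,r))\lesssim r\Big(\fint_{B(x,\lambda r)}(\lip f)^p\ud\nu\Big)^{1/p}.
\end{equation*}
\end{definition}

\begin{definition}\label{def:Sob}
Let $f\in L^1_\loc(\nu)$. Its Besov norm is given by
\begin{equation*}
  \Norm{f}{\dot B^p(\nu)}^p:=\iint\frac{\abs{f(x)-f(y)}^p}{V_\nu(x,y)^2}\ud\nu(x)\ud\nu(y).
\end{equation*}
The Haj\l{}asz norm $\Norm{f}{\dot M^{1,p}(\nu)}$ of \cite{Hajlasz} is the infimum of $\Norm{h}{L^p(\nu)}$ over all $h\geq0$ with
\begin{equation}\label{eq:Haj}
  \abs{f(x)-f(y)}\leq\rho(x,y)(h(x)+h(y))
\end{equation}
for $x,y$ outside a null set. Replacing $\rho(x,y)$ by $V_\nu(x,y)^{1/p}$ defines $\Norm{f}{\dot M^p(\nu)}$. We write $f\in M^{1,p}_\loc(\nu)$ if \eqref{eq:Haj} holds on each ball $B$ with some $h\in L^p(B,\nu)$. The length of the gradient is the everywhere defined Borel function
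\begin{equation*}
  \abs{Df}(x):=\liminf_{r\to0}r^{-1}\osc_\nu(f;B(x,r)).
\end{equation*}
For a Borel measure $\sigma$, let $\Norm{f}{\dot W^{1,d}(\sigma)}:=\Norm{\,\abs{Df}\,}{L^d(\sigma)}$ if $f\in M^{1,d}_\loc(\nu)$, and $:=\infty$ otherwise. For $\sigma=\theta^{-1}\nu$, we use $0^{-1}=\infty$ and $0\cdot\infty=0$.
\end{definition}

Our proofs rest on the following two theorems from the literature.

\begin{theorem}[\cite{Hyt:Sp}]\label{thm:Hyt}
Let $\mu$ and $T$ be as in Theorem \ref{thm:main}, let $w\in A_2(\mu)$ and $H:=L^2(w\ud\mu)$, and let $b\in L^1_\loc(\mu)$.
\begin{enumerate}[\rm(a)]
  \item For $p\in(1,\infty)$ and $q\in[1,\infty]$, we have $\Norm{b}{\Osc^{p,q}(\mu)}\lesssim\Norm{[b,T]}{S^{p,q}(H)}$. The reverse bound holds if $p>p(\eta)$.
  \item There is a subadditive map $\Gamma$ from operators on $H$ to non-negative sequences on $\D$ such that $\omega^\mu(b)\lesssim\Gamma([b,T])$ and $\Norm{\Gamma A}{\ell^p}\lesssim\Norm{A}{S^p(H)}$ for all $p\in(1,\infty)$. The map depends on $b$, but the constants do not.
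  \item For every doubling $\nu$ and $p\in(1,\infty)$, we have $\Norm{f}{\Osc^{p,p}(\nu)}\sim\Norm{f}{\dot B^p(\nu)}$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are Propositions 1.26 and 1.29 of \cite{Hyt:Sp}. Part (b) is how the lower bound in (a) is proved: one takes $(\Gamma A)_Q=\sum_{j=1}^2\abs{\ave{Af_Q^j,g_Q^j}}$ with the test functions of \cite[Proposition 15.5]{Hyt:Sp}. Both of its estimates are written out in \cite[Lemmas 3.2 and 3.5, and the proof of Proposition 4.1]{HQ}.

\begin{theorem}[\cite{Keith,KZ}]\label{thm:KZ}
Let $d\in(1,\infty)$. If a doubling measure $\nu$ supports the $(1,d)$-Poincar\'e inequality, or just its variant with $\Lip$ in place of $\lip$, then it supports the $(1,s)$-Poincar\'e inequality for some $s\in[1,d)$.
\end{theorem}

For complete spaces, this formulation is found in \cite[Section 2]{HK:W1p}. The general case follows by passing to the completion, with the doubling measure $E\mapsto\nu(E\cap X)$. Indeed, Lipschitz functions extend uniquely, the extension leaves $\lip$ and $\Lip$ unchanged on $X$, and every ball of the completion lies between two comparable balls centred in $X$.

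\section{Proof of Proposition \ref{prop:inv} on the independence of the measure}\label{sec:inv}

For $Q,R\in\D$, write $R\prec Q$ if $R$ meets $B_Q$ and $\delta\ell(R)<2c\ell(Q)$. We use a Carleson-type averaging operator, as in \cite{BS,RS}:
\begin{equation*}
  (\mathcal Ca)_Q:=\sum_{R\prec Q}\frac{\nu(R)}{\nu(Q)}a_R.
\end{equation*}

\begin{lemma}\label{lem:Car}
The operator $\mathcal C$ is bounded on $\ell^{p,q}(\D)$ for all $p\in(0,\infty)$ and $q\in(0,\infty]$.
\end{lemma}

\begin{proof}
Write $\mathcal C=\sum_{j\geq-j_0}\mathcal C_j$, where $\mathcal C_j$ keeps the terms with $\ell(R)=\delta^j\ell(Q)$. For fixed $Q$, these cubes $R$ are disjoint and lie in a fixed multiple of $B_Q$. Thus $\mathcal C_j$ is bounded on $\ell^\infty$, uniformly in $j$. For fixed $R$, there are boundedly many such $Q$, and $\nu(R)/\nu(Q)\lesssim\delta^{j\gamma}$ by \eqref{eq:RD}. Hence the norm of $\mathcal C_j$ on $\ell^p$ is $\lesssim\delta^{j\gamma}$ for $p\leq1$, and $\lesssim\delta^{j\gamma/p}$ for $p\geq1$ by interpolation. Summing over $j$ settles the case $p=q$, and real interpolation gives the rest.
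\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Let $\omega:=\omega^\mu(f)$ and $x\in B_Q$. We apply \eqref{eq:T1} with $r=2c\ell(Q)$, so that $B_Q\subset B(x,r)$. The ball $B(x,2^{-j}r)$ lies in $B_R$ for the cube $R\ni x$ with $\delta\ell(R)<2^{-j}r\leq\ell(R)$, and each $R$ serves boundedly many $j$. Therefore
\begin{equation*}
  \abs{f^\mu(x)-\ave{f}^\mu_{B_Q}}\lesssim\sum_{R\prec Q}\omega_R1_R(x).
\end{equation*}
This holds at every point of $B_Q$, so we may integrate it against $\nu$:
\begin{equation}\label{eq:key}
  \omega_Q^\nu(f^\mu)\leq\fint_{B_Q}\abs{f^\mu-\ave{f}^\mu_{B_Q}}\ud\nu\lesssim(\mathcal C\omega)_Q.
\end{equation}
By Lemma \ref{lem:Car}, $f^\mu\in L^1_\loc(\nu)$ and $\Norm{f^\mu}{\Osc^{p,q}(\nu)}\lesssim\Norm{f}{\Osc^{p,q}(\mu)}$.

If $x\in Q$ and $\delta\ell(Q)<r\leq\ell(Q)$, then \eqref{eq:key} also gives
\begin{equation*}
  \abs{\ave{f^\mu}^\nu_{B(x,r)}-\ave{f}^\mu_{B(x,r)}}\lesssim(\mathcal C\omega)_Q+\omega_Q.
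\end{equation*}
The right side tends to $0$ as $r\to0$, because an $\ell^{p,q}$ sequence has only finitely many terms above any positive level. So the two averages converge at the same points and to the same limits, which means that $(f^\mu)^\nu=f^\mu$. The remaining norm inequality is the one already proved, applied to $f^\mu$ with $\mu$ and $\nu$ interchanged.
\end{proof}

\section{The oscillatory space at the critical index}\label{sec:crit}

In this section $d\in(1,\infty)$, and all notation refers to the doubling measure $\nu$.

\begin{proposition}\label{prop:crit}
Let $\nu$ satisfy \eqref{eq:U} and the $(1,d)$-Poincar\'e inequality.
\begin{enumerate}[\rm(a)]
  \item If $f\in\Osc^{d,\infty}$, then
  \begin{equation*}
    \Norm{f}{\dot W^{1,d}(\theta^{-1}\nu)}^d\lesssim\Norm{f}{\dot W^{1,d}(\Hd)}^d\lesssim\liminf_{\kappa\to0}\kappa^dN_f(\kappa),
  \end{equation*}
  and $f$ is constant a.e.\ if the right side vanishes.
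  \item If \eqref{eq:L} also holds, then every $f\in L^1_\loc$ satisfies
  \begin{equation*}
    \Norm{f}{\Osc^{d,\infty}}\sim\Norm{f}{\dot M^d}\sim\Norm{f}{\dot W^{1,d}(\theta^{-1}\nu)}\sim\Norm{f}{\dot W^{1,d}(\Hd)}.
  \end{equation*}
\end{enumerate}
\end{proposition}

Our first two lemmas need neither \eqref{eq:U} nor a Poincar\'e inequality. The first is a form of the usual maximal function argument (cf.\ \cite{BS,Frank,HK:W1p}). Let
\begin{equation*}
  f^\sharp(x):=\sup_{Q\ni x}\nu(Q)^{-1/d}\omega_Q(f).
\end{equation*}

\begin{lemma}\label{lem:count}
We have $\Norm{f}{\Osc^{d,\infty}}\lesssim\Norm{f^\sharp}{L^d}\lesssim\Norm{f}{\dot M^d}$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{eq:count}
  \kappa^dN_f(\kappa)=\int_X\Big(\sum_{Q\ni x,\ \omega_Q(f)>\kappa}\frac{\kappa^d}{\nu(Q)}\Big)\ud\nu(x).
\end{equation}
Each term of the sum is at most $f^\sharp(x)^d$. By \eqref{eq:RD}, the terms decay geometrically as $Q$ grows, so the integrand is $\lesssim f^\sharp(x)^d$. If $h$ is admissible for $\Norm{f}{\dot M^d}$, then $\omega_Q(f)\lesssim\nu(Q)^{1/d}\ave{h}_{B_Q}$. Thus $f^\sharp\lesssim Mh$, and $M$ is bounded on $L^d$.
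\end{proof}

The second lemma is where the Hausdorff measure enters.

\begin{lemma}\label{lem:Hd}
Every $f\in L^1_\loc$ satisfies
\begin{equation*}
  \int_X\abs{Df}^d\frac{\ud\nu}{\theta}\lesssim\int_X\abs{Df}^d\ud\Hd\lesssim\liminf_{\kappa\to0}\kappa^dN_f(\kappa).
\end{equation*}
\end{lemma}

\begin{proof}
Suppose that $\theta<t$ on a Borel set $E$. Then $E$ is the increasing union of the sets $E_n$ of those $x\in E$ with $\nu(B(x,r))\leq tr^d$ for all $r<1/n$. Covering $E_n$ by sets of small diameter gives $\nu(E_n)\lesssim t\Hd(E_n)$, hence $\nu(E)\lesssim t\Hd(E)$. We apply this within each set $\{2^{j-1}\leq\theta<2^j\}$, and with $t\to0$ within $\{\theta=0\}$. It follows that $\theta^{-1}\nu\lesssim\Hd$, which is the first estimate.

For the second, let
\begin{equation*}
  E_{j,n}:=\{x:\osc(f;B(x,r))>\delta^{-j}r\text{ for all }r<1/n\}.
\end{equation*}
These sets increase with $n$, and their union contains $\{\abs{Df}>\delta^{-j}\}$. Fix $n$ and a finite set $J\subset\Z$. If $k$ is large, $j\in J$, and $Q\in\D_{k+j}$ meets $E_{j,n}$, then $\omega_Q(f)>c_1\delta^k$, where $c_1>0$ depends only on the space. Given a small $\kappa$, choose $k$ with $c_1\delta^{k+1}<\kappa\leq c_1\delta^k$. Different $j$ give cubes of different generations, so
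\begin{equation*}
  \kappa^dN_f(\kappa)\gtrsim\sum_{j\in J}\delta^{-jd}\sum_{\substack{Q\in\D_{k+j}\\ Q\cap E_{j,n}\neq\varnothing}}\ell(Q)^d.
\end{equation*}
The cubes in the inner sum cover $E_{j,n}$. Hence the lower limit as $\kappa\to0$ is $\gtrsim\sum_{j\in J}\delta^{-jd}\Hd(E_{j,n})$. Letting $n\to\infty$ and $J\uparrow\Z$, we obtain the lower bound $\sum_j\delta^{-jd}\Hd(\abs{Df}>\delta^{-j})\sim\int\abs{Df}^d\ud\Hd$.
\end{proof}

For the rest of the section we assume the $(1,d)$-Poincar\'e inequality, and we fix $s\in[1,d)$ as in Theorem \ref{thm:KZ}. The Lipschitz case of the next lemma is a version of the comparison of maximal and mean oscillations in \cite{HK:W1p}.

\begin{lemma}\label{lem:PI}
If $f\in M^{1,s}_\loc$, then
\begin{equation*}
  \osc(f;B(x,r))\lesssim r\Big(\fint_{B(x,\lambda r)}\abs{Df}^s\ud\nu\Big)^{1/s}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $f$ is real. We first show that $\lip f\lesssim\abs{Df}$ a.e.\ when $f$ is Lipschitz. Let $g:=\lip f$, and let $x$ be a Lebesgue point of $g^s$ with $g(x)>0$. For $\eps\in(0,1)$ and $\rho(x,y)\leq r$, \eqref{eq:T1} and the Poincar\'e inequality give
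\begin{equation*}
  \abs{f(y)-\ave{f}_{B(y,\eps r)}}\lesssim\eps r\sum_{j\geq0}2^{-j}\Big(\fint_{B(y,\lambda2^{-j}\eps r)}g^s\ud\nu\Big)^{1/s}.
\end{equation*}
The averages on the right are uniformly bounded. By doubling, each of them tends to $g(x)^s$ as $r\to0$, uniformly in $y$. So for small $r$ the left side is at most $C\eps rg(x)$, where $C\geq1$ depends only on the space. Fix $\eps:=1/(8C)$. For every small $r$ there is such a point $y$ with $\abs{f(y)-f(x)}\geq\frac12rg(x)$. The averages of $f$ over $B(x,\eps r)$ and $B(y,\eps r)$ then differ by at least $\frac14rg(x)$. Hence $\osc(f;B(x,2r))\gtrsim rg(x)$, as claimed.

Now let $f\in M^{1,s}_\loc$ and $B':=B(x,\lambda r)$. Choose $h\in L^s(B')$ so that \eqref{eq:Haj} holds everywhere in $B'$, allowing $h=\infty$ on a null set. For large $t$, let $E_t:=\{y\in B':h(y)\leq t\}$, and let $f_t$ be a $2t$-Lipschitz extension of $f|_{E_t}$ to $X$. Then
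\begin{equation*}
  \abs{f(z)-f_t(z)}\leq4\rho(y,z)h(z)1_{B'\setminus E_t}(z),\qquad y\in E_t,\ z\in B'.
\end{equation*}
It follows that $f_t\to f$ in $L^1(B')$. It also follows that $\abs{Df_t}(y)=\abs{Df}(y)$ whenever $y\in E_t$ is a Lebesgue point of $h1_{B'\setminus E_t}$. By the first part, $\lip f_t\lesssim\abs{Df}+h1_{B'\setminus E_t}$ a.e.\ in $B'$. We apply the $(1,s)$-Poincar\'e inequality to $f_t$ and let $t\to\infty$.
\end{proof}

As in \cite{BS,HK:W1p}, we get an initial amount of smoothness from discrete convolutions. We need only a qualitative statement, which is why a local bound on the measure suffices.

\begin{lemma}\label{lem:reg}
If \eqref{eq:U} holds, then $\Osc^{d,\infty}\subset M^{1,s}_\loc$.
\end{lemma}

\begin{proof}
Let $f\in\Osc^{d,\infty}$ and $k\geq0$. Take a partition of unity $(\phi_Q)_{Q\in\D_k}$, where $\phi_Q$ is $C\delta^{-k}$-Lipschitz and supported within distance $\delta^k/4$ of $Q$. The functions $f_k:=\sum_{Q\in\D_k}\ave{f}_{B_Q}\phi_Q$ converge to $f$ a.e. If $x$ is in the support of $\phi_Q$, then $B(x,\delta^k/2)\subset B_Q$, so $\abs{\ave{f}_{B_Q}-\ave{f}_{B(x,\delta^k/2)}}\lesssim\omega_Q(f)$. Since $\sum_Q\phi_Q=1$, we get
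\begin{equation*}
  \lip f_k(x)\lesssim g_k(x):=\delta^{-k}\max\{\omega_Q(f):Q\in\D_k,\ x\in B_Q\}.
\end{equation*}
For every ball $B_0$, condition \eqref{eq:U} gives
\begin{equation*}
  \nu(B_0\cap\{g_k>t\})\leq C(B_0)\delta^{kd}N_f(t\delta^k)\leq C(B_0,f)t^{-d}.
\end{equation*}
Fix $u\in(1,d/s)$. The functions $g_k^s$ are bounded in $L^u$ on each ball, so a subsequence converges weakly in $L^u$ on each ball to some $G\geq0$. The Poincar\'e inequality for $f_k$ and Fatou's lemma yield
\begin{equation*}
  \osc(f;B(x,r))\lesssim r\ave{G}_{B(x,\lambda r)}^{1/s}.
\end{equation*}
By \eqref{eq:T2}, inequality \eqref{eq:Haj} holds on $B_0$ with a multiple of $M(1_{CB_0}G)^{1/s}\in L^{us}$ as $h$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
(a) By Lemma \ref{lem:reg}, Lemma \ref{lem:PI} applies to $f$. By \eqref{eq:U}, $\theta$ is bounded on balls, so Lemma \ref{lem:Hd} shows that $\abs{Df}^d\in L^1_\loc(\nu)$. By Lemma \ref{lem:PI} and \eqref{eq:T2}, inequality \eqref{eq:Haj} holds on any ball $B_0$ with a multiple of $M(1_{CB_0}\abs{Df}^s)^{1/s}\in L^d$. Thus $f\in M^{1,d}_\loc$, and the estimates are those of Lemma \ref{lem:Hd}. If the lower limit vanishes, then $\abs{Df}=0$ $\nu$-a.e., and $f$ is constant by Lemma \ref{lem:PI}.

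(b) Suppose that $\Norm{f}{\dot W^{1,d}(\theta^{-1}\nu)}$ is finite. Then $\abs{Df}=G\theta^{1/d}$ a.e., where $\Norm{G}{L^d(\nu)}$ equals this norm. By \eqref{eq:L} and doubling, $r^d\theta\lesssim\nu(B(x,r))$ a.e.\ on $B(x,\lambda r)$. Lemma \ref{lem:PI} therefore gives
\begin{equation*}
  \osc(f;B(x,r))\lesssim\nu(B(x,r))^{1/d}h(x),\qquad h:=M(G^s)^{1/s}.
\end{equation*}
Inserting this into \eqref{eq:T2} and summing by \eqref{eq:RD}, we find that
\begin{equation*}
  \abs{f^\nu(x)-f^\nu(y)}\lesssim V_\nu(x,y)^{1/d}(h(x)+h(y)).
\end{equation*}
Since $s<d$, we have $\Norm{h}{L^d}\lesssim\Norm{G}{L^d}$. Together with Lemmas \ref{lem:count} and \ref{lem:Hd}, this shows that
\begin{equation*}
  \Norm{f}{\Osc^{d,\infty}}\lesssim\Norm{f}{\dot M^d}\lesssim\Norm{f}{\dot W^{1,d}(\theta^{-1}\nu)}\lesssim\Norm{f}{\dot W^{1,d}(\Hd)}.
\end{equation*}
By (a), the last norm is dominated by the first.
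\end{proof}

\section{Proof of Theorem \ref{thm:main} on general commutators}\label{sec:main}

We work on $H=L^2(w\ud\mu)$ with $w\in A_2(\mu)$, so that \eqref{it:A2} is included. Claim \eqref{it:Besov} follows from Theorem \ref{thm:Hyt}(a), \eqref{eq:inv} and Theorem \ref{thm:Hyt}(c). The norm estimates in \eqref{it:cut} and \eqref{it:crit} follow from Theorem \ref{thm:Hyt}(a), \eqref{eq:inv} and Proposition \ref{prop:crit}.

It remains to treat the lower limits. Here we use the asymptotic interpolation idea of \cite{Hyt:As}. Let $a_n:=a_n([b,T])$ and $E:=\Norm{[b,T]}{S^{d,\infty}}$. If $E=0$, then $b$ is constant by Theorem \ref{thm:Hyt}(a), so let $0<E<\infty$. Put $f:=b^\mu\in\Osc^{d,\infty}(\nu)$, and let $N_f$ refer to $\nu$. By \eqref{eq:key} and Theorem \ref{thm:Hyt}(b), we have $\omega^\nu(f)\lesssim\mathcal C\Gamma([b,T])$. The map $\mathcal C\Gamma$ is subadditive and bounded from $S^p$ to $\ell^p$ for $1<p<\infty$.

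Fix $1<u<d<v<\infty$, and split the Schmidt expansion of $[b,T]$ after $m$ terms. Chebyshev's inequality and $a_n\leq E(n+1)^{-1/d}$ give
\begin{equation*}
  N_f(\kappa)\lesssim\kappa^{-u}\sum_{n<m}a_n^u+\kappa^{-v}\sum_{n\geq m}a_n^v\lesssim\kappa^{-u}E^um^{1-u/d}+\kappa^{-v}E^da_m^{v-d}.
\end{equation*}
We take $\kappa=E(Lm)^{-1/d}$ with $L\geq1$. With $\alpha:=\liminf_m m^{1/d}a_m$, we obtain
\begin{equation}\label{eq:asymp}
  \liminf_{\kappa\to0}\kappa^dN_f(\kappa)\lesssim E^d\big(L^{u/d-1}+L^{v/d-1}(\alpha/E)^{v-d}\big),
\end{equation}
with a constant independent of $L$.

If $\alpha=0$, then letting $L\to\infty$ shows that the left side vanishes. By Proposition \ref{prop:crit}(a), $f$ is constant $\nu$-a.e., and so $b=f^\nu$ is constant $\mu$-a.e. This applies in particular when $[b,T]\in S^p$ with $p\leq d$. Conversely, a constant $b$ gives $[b,T]=0$.

In the situation of \eqref{it:crit}, the left side of \eqref{eq:asymp} is $\gtrsim\Norm{f}{\dot W^{1,d}(\Hd)}^d\gtrsim E^d$. For a fixed large $L$, the first term on the right can be absorbed, and we get $\alpha\gtrsim E$. As $\alpha\leq E$ is trivial, the proof is complete.\qed

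\section{Proof of Theorem \ref{thm:converse} on the necessity of the geometric conditions}\label{sec:converse}

Sufficiency is a case of Theorem \ref{thm:main}. For necessity, assume \eqref{eq:formula}. Let $\Lip_b$ be the space of real Lipschitz functions of bounded support. All notation in this section refers to $\nu$. By \eqref{eq:S=Osc} and \eqref{eq:inv},
\begin{equation}\label{eq:H}
  \Norm{f}{\Osc^{d,\infty}}\sim\Norm{f}{\dot M^{1,d}},\qquad f\in\Lip_b.
\end{equation}

\begin{lemma}
The measure $\nu$ is Ahlfors $d$-regular.
\end{lemma}

\begin{proof}
Let $f:=(1-\rho(x,\cdot)/r)_+$. By \eqref{eq:UP}, $\osc(f;B(x,Cr))\gtrsim1$ for a suitable $C$. Thus $\Norm{f}{\Osc^{d,\infty}}\gtrsim1$, and every $h$ in \eqref{eq:Haj} satisfies $r\ave{h}_{B(x,Cr)}\gtrsim1$. Since $h=r^{-1}1_{B(x,r)}$ is admissible, $\Norm{f}{\dot M^{1,d}}^d\sim r^{-d}\nu(B(x,r))$.

In a generation with $\delta^k\leq r$, we have $\omega_Q(f)\lesssim\delta^k/r$, and only $\lesssim(r/\delta^k)^d$ of these numbers are non-zero, by \eqref{eq:Delta}. In a generation with $\delta^k>r$, boundedly many are non-zero, and they are $\lesssim(r/\delta^k)^\gamma$ by \eqref{eq:RD}. Hence $\Norm{f}{\Osc^{d,\infty}}\sim1$, and the claim follows from \eqref{eq:H}.
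\end{proof}

Now $\dot M^d=\dot M^{1,d}$. For $f\in\Lip_b$, Lemma \ref{lem:count} and \eqref{eq:H} give
\begin{equation}\label{eq:H2}
  \Norm{f}{\BMO}:=\sup_B\osc(f;B)\lesssim\Norm{f}{\Osc^{d,\infty}}\sim\Norm{f^\sharp}{L^d}<\infty.
\end{equation}
We also have
\begin{equation}\label{eq:tail}
  \limsup_{\kappa\to0}\kappa^dN_f(\kappa)\lesssim\Norm{\Lip f}{L^d}^d.
\end{equation}
To see this, fix $x$ and $\eps>0$ in \eqref{eq:count}. All small enough cubes $Q\ni x$ satisfy $\omega_Q(f)\lesssim(\Lip f(x)+\eps)\nu(Q)^{1/d}$, and the contribution of the other cubes tends to $0$ with $\kappa$. So the upper limit of the integrand is $\lesssim\Lip f(x)^d$. The integrand is dominated by a multiple of $(f^\sharp)^d$, and Fatou's lemma gives \eqref{eq:tail}.

The main step exploits the fact that disjoint pieces add up differently in $L^d$ and in $\ell^{d,\infty}$. It is a gliding hump argument.

\begin{lemma}\label{lem:hump}
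There is no sequence $f_j\in\Lip_b$ with $\Norm{f_j^\sharp}{L^d}=1$, $\Norm{\Lip f_j}{L^d}\to0$ and $f_j^\sharp\to0$ a.e.
\end{lemma}

\begin{proof}
Suppose that there is one. We claim that, after passing to a subsequence, there are pairwise disjoint sets $E_j\subset X$ and pairwise disjoint finite families $\mathscr F_j\subset\D$ with
\begin{equation}\label{eq:disj}
  \Norm{f_j^\sharp1_{X\setminus E_j}}{L^d}\leq2^{-j},\qquad\Norm{\omega(f_j)1_{\D\setminus\mathscr F_j}}{\ell^{d,\infty}}\leq2^{-j},\qquad j\geq1.
\end{equation}
For the first property, fix a strictly positive $g\in L^d$ and let $A_j:=\{f_j^\sharp>g\}$. By dominated convergence, $f_j^\sharp1_{X\setminus A_j}\to0$ and $f_i^\sharp1_{A_j}\to0$ in $L^d$ as $j\to\infty$, for each fixed $i$. Along a sparse enough subsequence, we can take $E_j:=A_j\setminus\bigcup_{i>j}A_i$.

For the second property, suppose that $\mathscr F_1,\dots,\mathscr F_{j-1}$ have been chosen. If $f$ is far enough along the sequence, then $\omega(f)$ is as small as we like on these finitely many cubes, because the sharp functions tend to $0$ a.e. The left side of \eqref{eq:tail} is also as small as we like. We take such an $f$ as $f_j$, and let $\mathscr F_j:=\{Q:\omega_Q(f)>\kappa\}\setminus\bigcup_{i<j}\mathscr F_i$ with a small enough $\kappa$. This proves \eqref{eq:disj}.

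Next, we choose disjoint, non-empty, finite index sets $I_1,I_2,\dots$ inductively, so that
\begin{equation*}
  \abs{I_i}\geq\sum_{l<i}\sum_{j\in I_l}\#\mathscr F_j.
\end{equation*}
Put $c_j:=\abs{I_i}^{-1/d}$ for $j\in I_i$, and
\begin{equation*}
  F:=\sum_{i=1}^m\sum_{j\in I_i}c_jf_j\in\Lip_b,\qquad v_i:=\sum_{j\in I_i}c_j\omega(f_j)1_{\mathscr F_j}.
\end{equation*}
The sequences $v_i$ have disjoint supports. Since $\Norm{\omega(f_j)}{\ell^{d,\infty}}\lesssim1$, they satisfy $\Norm{v_i}{\ell^\infty}\lesssim\abs{I_i}^{-1/d}$ and $\#\{v_i>\kappa\}\lesssim\kappa^{-d}$. Given $\kappa$, let $i\leq m$ be the largest index with $\Norm{v_i}{\ell^\infty}>\kappa$, if there is one. Then $\abs{I_i}\lesssim\kappa^{-d}$, and
\begin{equation*}
  \#\{v_1+\dots+v_m>\kappa\}\leq\abs{I_i}+\#\{v_i>\kappa\}\lesssim\kappa^{-d}.
\end{equation*}
We have $\omega(F)\leq\sum_{i\leq m}v_i+\sum_j\omega(f_j)1_{\D\setminus\mathscr F_j}$, and $\ell^{d,\infty}$ is normable. Hence \eqref{eq:disj} gives $\Norm{F}{\Osc^{d,\infty}}\lesssim1$, uniformly in $m$.

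On the other hand, sublinearity and the disjointness of the $E_j$ give
\begin{equation*}
  F^\sharp\geq\sum_jc_jf_j^\sharp1_{E_j}-\sum_jf_j^\sharp1_{X\setminus E_j},
\end{equation*}
with sums over $I_1\cup\dots\cup I_m$. As $\sum_jc_j^d=m$, we get $\Norm{F^\sharp}{L^d}\geq\frac12m^{1/d}-1$. For large $m$, this contradicts \eqref{eq:H2}.
\end{proof}

The next lemma turns a global inequality into a local one. It plays the role of the passage from the Loewner property to the Poincar\'e inequality in \cite{HeK}.

\begin{lemma}\label{lem:loc}
For every $A>0$ there is $\Lambda\geq1$ with the following property. Let $B$ be a ball, and suppose that $\Norm{u}{\BMO}\leq A\Norm{\Lip u}{L^d}$ for all $u\in\Lip_b$ that vanish outside $\Lambda B$. Then every real Lipschitz function $f$ satisfies
\begin{equation*}
  \osc(f;B)\lesssim A\Norm{\Lip f}{L^d(\Lambda B)}.
\end{equation*}
\end{lemma}

\begin{proof}
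By \cite[Theorem 4.1]{HK:12}, $B$ lies in a cube $Q_0$ of comparable size from one of finitely many fixed dyadic systems. Let $\sigma$ be the supremum of $\osc(f;Q)$ over $Q_0$ and its descendants. It is finite because $f$ is Lipschitz, and we may assume that it is positive.

Fix one such $Q$. The dyadic John--Nirenberg inequality gives $\fint_Q\abs{f-\ave{f}_Q}^2\ud\nu\lesssim\sigma^2$. If $v$ is the truncation of $f-\ave{f}_Q$ at the levels $\pm L\sigma$, it follows that $\fint_Q\abs{f-\ave{f}_Q-v}\ud\nu\lesssim\sigma/L$. For $R\geq2$, let
\begin{equation*}
  \phi(y):=\min\Big\{1,\frac1{\log R}\log_+\frac{Rc\ell(Q)}{\rho(y,z_Q)}\Big\}.
\end{equation*}
Then $\phi=1$ on $B_Q$ and $\phi=0$ outside $RB_Q$. By Ahlfors regularity, $\Norm{\Lip\phi}{L^d}\lesssim(\log R)^{1/d-1}$. If $\Lambda$ is a large multiple of $R$, then $RB_Q\subset\Lambda B$, and the hypothesis applies to $u=\phi v$. Thus
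\begin{equation*}
\begin{split}
  \osc(f;Q)&\lesssim\Norm{\phi v}{\BMO}+\sigma/L\\
  &\lesssim A\Norm{\Lip f}{L^d(\Lambda B)}+\big(AL(\log R)^{1/d-1}+1/L\big)\sigma.
\end{split}
\end{equation*}
We take the supremum over $Q$, and choose first $L$ and then $R$ so large that the last term can be absorbed. Since $\osc(f;B)\lesssim\sigma$, we are done.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:converse}]
\emph{Step 1.} We claim that each $x\in X$ has $r_x,A_x>0$ such that
\begin{equation}\label{eq:small}
  \Norm{u^\sharp}{L^d}\leq A_x\Norm{\Lip u}{L^d}\quad\text{if $u\in\Lip_b$ vanishes outside }B(x,r_x).
\end{equation}
Otherwise there are $f_j\in\Lip_b$, vanishing outside $B(x,1/j)$, with $\Norm{f_j^\sharp}{L^d}=1$ and $\Norm{\Lip f_j}{L^d}\to0$. These functions are bounded in $\BMO$ and vanish on a fixed fraction of $B(x,C/j)$, so $\Norm{f_j}{L^1}\lesssim j^{-d}$. For $y\neq x$ and large $j$, we then have $f_j^\sharp(y)\lesssim j^{-d}\rho(x,y)^{-d-1}\to0$. This contradicts Lemma \ref{lem:hump}.

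\emph{Step 2.} We claim that $\Norm{f^\sharp}{L^d}\lesssim\Norm{\Lip f}{L^d}$ for all $f\in\Lip_b$. Otherwise there are $f_j\in\Lip_b$ with $\Norm{f_j^\sharp}{L^d}=1$ and $\Norm{\Lip f_j}{L^d}\to0$. By \eqref{eq:H2}, \eqref{eq:small} and Lemma \ref{lem:loc}, each $x$ is the centre of a ball $B_x$ with $\osc(f_j;B_x)\to0$. Since $X$ is connected, any two of these balls are joined by a finite chain of such balls in which consecutive ones intersect. Hence there are constants $t_j$ such that $f_j-t_j\to0$ in $L^1(B_x)$ for every $x$. Countably many $B_x$ cover $X$, so $f_j-t_j\to0$ in measure on every ball. By \eqref{eq:H2} and the John--Nirenberg inequality, this convergence also holds in $L^d$ on every ball. In particular, $\omega_Q(f_j)\to0$ for each $Q$.

Fix $x$, and take $\phi\in\Lip_b$ equal to $1$ on $B(x,r_x/2)$ and to $0$ outside $B(x,r_x)$. The functions $u_j:=\phi(f_j-t_j)$ satisfy $\Norm{\Lip u_j}{L^d}\to0$, so $\Norm{u_j^\sharp}{L^d}\to0$ by \eqref{eq:small}. There is $\ell_0>0$ such that, on $U:=B(x,r_x/4)$,
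\begin{equation*}
  f_j^\sharp\leq u_j^\sharp+\sup\{\nu(Q)^{-1/d}\omega_Q(f_j):Q\cap U\neq\varnothing,\ \ell(Q)\geq\ell_0\}.
\end{equation*}
The supremum tends to $0$, because each generation contributes finitely many cubes, $\omega_Q(f_j)\lesssim1$, and $\nu(Q)\to\infty$ as $\ell(Q)\to\infty$. Thus $f_j^\sharp\to0$ in $L^d$ near each point, and a subsequence tends to $0$ a.e. This again contradicts Lemma \ref{lem:hump}.

\emph{Step 3.} By Step 2 and \eqref{eq:H2}, the hypothesis of Lemma \ref{lem:loc} holds with the same $A$ for all balls. By Ahlfors regularity, its conclusion is the $(1,d)$-Poincar\'e inequality with $\Lip$ in place of $\lip$. Theorem \ref{thm:KZ} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:eta} on the H\"older exponent}\label{sec:eta}

We first need one non-degenerate operator. We build it from standard approximations of the identity, in the manner of \cite{DJS}.

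\begin{lemma}\label{lem:T0}
For every doubling measure $\mu$ on a space with \eqref{eq:UP}, there is a bounded singular integral operator $T_0$ on $L^2(\mu)$ with a non-degenerate standard kernel of H\"older exponent $1$.
\end{lemma}

\begin{proof}
For $t>0$, take a maximal $t$-separated set $\{x_i\}$. Divide the functions $(2-\rho(x_i,\cdot)/t)_+$ by their sum to get a partition of unity $\{\phi_i\}$. The kernel
\begin{equation*}
  P_t(x,y):=\sum_i\frac{\phi_i(x)\phi_i(y)}{\int\phi_i\ud\mu}
\end{equation*}
is symmetric, has integral $1$ in each variable, and vanishes for $\rho(x,y)\geq4t$. Moreover, $\mu(B(y,t))P_t(x,y)$ is bounded, is $C/t$-Lipschitz in $x$, and is bounded below for $\rho(x,y)\leq t/2$, all uniformly in $t$.

For small $\eps>0$, the self-adjoint operators $D_k:=P_{\eps^{2k}}-P_{\eps^{2k+1}}$ annihilate constants. The Lipschitz bound then gives $\Norm{D_kD_l}{}\leq C_\eps\eps^{2\abs{k-l}}$. By the Cotlar--Stein lemma, $T_0:=\sum_{k\in\Z}D_k$ is bounded. Its kernel $\sum_k(-1)^kP_{\eps^k}(x,y)$ is standard of exponent $1$ by \eqref{eq:RD}.

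Given $x$ and $k$, choose $y$ with $c_0\eps^k/2\leq\rho(x,y)\leq\eps^k/2$. If $\eps<c_0/8$, the terms of index greater than $k$ vanish at $(x,y)$. The term of index $k$ has size $\gtrsim\mu(B(x,\eps^k))^{-1}$, and the remaining ones add up to $\lesssim\eps^\gamma\mu(B(x,\eps^k))^{-1}$. So the kernel is non-degenerate once $\eps$ is fixed small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
Here the constants may depend on $b$. Let $\mathcal Z$ be the Banach space of bounded singular integral operators with standard kernels of exponent $\eta=1-\frac d2$. Its norm is the operator norm plus the two kernel constants of Definition \ref{def:CZ}, with the H\"older condition imposed for $\rho(x,x')\leq\frac12\rho(x,y)$.

Suppose that $[b,T]\in S^{d,\infty}$ for all non-degenerate $T\in\mathcal Z$. For any $T\in\mathcal Z$, the operator $T_0+zT$ is non-degenerate for small $z$. Thus $[b,T]\in S^{d,\infty}$ for all $T\in\mathcal Z$. Since $b$ is bounded, the closed graph theorem gives
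\begin{equation}\label{eq:CGT}
  \Norm{[b,T]}{S^{d,\infty}}\lesssim\Norm{T}{\mathcal Z}.
\end{equation}
We disprove this with random kernels that oscillate at a small scale $r$.

By Lemma \ref{lem:PI}, $\abs{Db}>0$ on a set of positive measure. So there are a bounded set $F$ with $\mu(F)>0$ and a number $t_0>0$ such that
\begin{equation}\label{eq:F}
  \osc(b;B(x,t))\gtrsim t,\qquad x\in F,\ 0<t\leq t_0.
\end{equation}
Fix a ball containing the $2t_0$-neighbourhood of $F$, and let $x_1,\dots,x_N$ be a maximal $4r$-separated set in it. Then $N\sim r^{-d}$. Let $\psi_i$ be the $L^2$-normalisation of $(1-\rho(x_i,\cdot)/r)_+$, and put $\rho_{ij}:=\rho(x_i,x_j)$. For signs $\eps_{ij}=\pm1$, let $T$ have the kernel
\begin{equation*}
  K(x,y):=\sum_{i\neq j}\eps_{ij}m_{ij}\psi_i(x)\psi_j(y),\qquad m_{ij}:=(r/\rho_{ij})^{d+\eta}.
\end{equation*}
The $\psi_i$ have disjoint supports and $\sum_jm_{ij}\lesssim1$, so $\Norm{T}{}\lesssim1$ by Schur's test. At each $(x,y)$, at most one term is non-zero, and then $\rho(x,y)\sim\rho_{ij}\gtrsim r$. Also $\psi_i\lesssim r^{-d/2}$ and $\abs{\psi_i(x)-\psi_i(x')}\lesssim r^{-d/2}(\rho(x,x')/r)^\eta$. These facts give both kernel estimates, so $\Norm{T}{\mathcal Z}\lesssim1$ uniformly in $r$ and the signs.

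The compression of $[b,T]$ to the span of the $\psi_i$ is the matrix $A=(\eps_{ij}c_{ij})$, where
\begin{equation*}
  c_{ij}:=m_{ij}(b_i-b_j),\quad c_{ii}:=0,\qquad b_i:=\int b\psi_i^2\ud\mu=b(x_i)+O(r).
\end{equation*}
Our choice of $\eta$ means that $m_{ij}^2=(r/\rho_{ij})^{d+2}$, and so $c_{ij}^2\lesssim r^2(r/\rho_{ij})^d$. With $L:=\log(1/r)$, we get
\begin{equation}\label{eq:rows}
  \sum_jc_{ij}^2=\sum_jc_{ji}^2\lesssim r^2L\qquad\text{for all }i.
\end{equation}

The reverse bound holds for the $\gtrsim N$ indices $i$ such that $x_i$ is within $4r$ of some $x\in F$. Indeed, let $Cr\leq t\leq t_0$ with $C$ large. By \eqref{eq:F}, there is $y\in B(x,t)$ with $\abs{b(y)-b(x)}\gtrsim t$. As $b$ is Lipschitz, all $x_j$ within a small multiple of $t$ from $y$ satisfy $\abs{b_i-b_j}\sim\rho_{ij}\sim t$. There are $\gtrsim(t/r)^d$ such $j$, and together they contribute $\gtrsim r^2$ to $\sum_jc_{ij}^2$. Summing over $\sim L$ geometrically separated values of $t$, we conclude that
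\begin{equation*}
  \Norm{A}{S^2}^2=\sum_{i,j}c_{ij}^2\gtrsim Nr^2L.
\end{equation*}

Now take independent random signs. In $\Norm{A}{S^4}^4=\sum A_{ij}A_{kj}A_{kl}A_{il}$, only the terms with $i=k$ or $j=l$ have non-zero expectation. By \eqref{eq:rows}, some choice of signs gives $\Norm{A}{S^4}^4\lesssim Nr^4L^2$. Splitting the singular values at a level $\kappa$, and using $d<2$, we find that
\begin{equation*}
  Nr^2L\lesssim\Norm{A}{S^2}^2\lesssim\kappa^{2-d}\Norm{A}{S^{d,\infty}}^d+\kappa^{-2}Nr^4L^2.
\end{equation*}
If $\kappa$ is a large multiple of $r\sqrt L$, the last term can be absorbed. Therefore
\begin{equation*}
  \Norm{[b,T]}{S^{d,\infty}}\geq\Norm{A}{S^{d,\infty}}\gtrsim N^{1/d}r\sqrt L\sim\sqrt{\log(1/r)},
\end{equation*}
which contradicts \eqref{eq:CGT} as $r\to0$.
\end{proof}

\section{Proof of Corollary \ref{cor:ex} on manifolds and the Grushin plane}\label{sec:ex}

In both cases $d\geq2>p(\eta)$, so only the conditions on $\nu$ need checking.

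\eqref{it:Riem}: The density $\theta$ is the volume of the Euclidean unit ball, and \eqref{eq:U} holds because closed balls are compact. The class $M^{1,d}_\loc(\nu)$ is the usual $W^{1,d}_\loc$ \cite{FHK,Hajlasz}. Sobolev functions are a.e.\ differentiable in the $L^1$ sense, so $\abs{Df}\sim\abs{\nabla f}$ a.e. Hence $\Norm{f}{\dot W^{1,d}(\theta^{-1}\nu)}\sim\Norm{\nabla f}{L^d(\nu)}$, and the first claim follows from Theorem \ref{thm:main}\eqref{it:cut}.

Condition \eqref{eq:L} now says that $\nu(B(x,r))\gtrsim r^d$, and it gives the reverse bound by Theorem \ref{thm:main}\eqref{it:crit}. Conversely, suppose that the reverse bound holds, and take $b=(1-\rho(x,\cdot)/r)_+$. By \eqref{eq:UP} and Theorem \ref{thm:Hyt}(a),
\begin{equation*}
  1\lesssim\Norm{b}{\Osc^{d,\infty}(\mu)}\lesssim\Norm{[b,T]}{S^{d,\infty}}\lesssim\Norm{\nabla b}{L^d(\nu)}\leq r^{-1}\nu(B(x,r))^{1/d}.
\end{equation*}

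\eqref{it:Grushin}: Let $\nu$ be the Lebesgue measure. It satisfies $\nu(B(x,r))\sim r^2(\abs{x_1}+r)$ and the $(1,2)$-Poincar\'e inequality \cite{FGW}. Thus $\nu$ has lower dimension $2$, and $\theta(x)\sim\abs{x_1}$. By \cite{FHK}, $M^{1,2}_\loc(\nu)$ consists of those $f$ whose weak derivatives $\partial_1f$ and $x_1\partial_2f$ are in $L^2_\loc$. The metric is locally Riemannian off the null set $\{x_1=0\}$, so $\abs{Df}^2\sim\abs{\partial_1f}^2+\abs{x_1\partial_2f}^2$ a.e. The claim is now Theorem \ref{thm:main}\eqref{it:crit}, with the norm $\dot W^{1,2}(\theta^{-1}\nu)$.\qed

\section{Final comments}\label{sec:final}

Theorem \ref{thm:main} shares its operator-theoretic input, Theorem \ref{thm:Hyt}, with \cite{Hyt:Osc,Hyt:As}. The two approaches differ in how they treat the function spaces.
\begin{enumerate}[\rm(a)]
  \item In \cite{Hyt:Osc}, the measure is changed through a reverse H\"older inequality for $\ud\nu/\ud\mu$. We use a bound for $f^\mu$ that holds at every point, and that can therefore be integrated against any measure.
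  \item In \cite{Hyt:Sp,Hyt:Osc}, Ahlfors regularity converts the counting measure on $\D$ into the measure $t^{-d-1}\ud t\ud\nu(x)$ studied in \cite{HK:W1p}. We count the cubes directly. Their number controls the size of covers, which leads to $\Hd$.
\end{enumerate}

Corollary \ref{cor:ex}\eqref{it:Riem} shows that \eqref{eq:L} cannot be dropped from Theorem \ref{thm:main}\eqref{it:crit}; the flat cylinder is a counterexample. The nilpotent groups in the Introduction show that $\Delta=d$ cannot be dropped from Theorem \ref{thm:converse}. On these groups $\Norm{b}{\dot M^{1,d}(\nu)}\sim\Norm{\nabla b}{L^d(\nu)}$, so \eqref{eq:formula} holds although $\nu$ is not Ahlfors regular. We do not have a necessary and sufficient geometric condition for \eqref{eq:formula} on general spaces with $\Delta>d$. As in \cite{Hyt:As}, our asymptotics hold up to constants, and we make no claim that $n^{1/d}a_n([b,T])$ converges.

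\end{document}
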